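\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,theorem,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\def\E{{\mathbb E}}
\def\SNR{{\sf SNR}}
\def\Tr{\mathrm{Tr}}
\def\diag{\mathrm{diag}}
\def\CN{\mathcal{N}_{\mathbb C}}
\def\CUB{C_\infty^{\sf \scriptscriptstyle UB}}
\def\Am{{\bf A}}
\def\Dm{{\bf D}}
\def\Gm{{\bf G}}
\def\Hm{{\bf H}}
\def\Wm{{\bf W}}
\def\Xm{{\bf X}}
\def\Ym{{\bf Y}}
\def\Zm{{\bf Z}}
\def\wv{{\bf w}}

\title{\bf The Limit of Cooperation from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lozano, Heath and Andrews showed that the spectral efficiency of a fully cooperative noncoherent uplink obeys a log-determinant bound in which the transmit power does not appear. This paper proves their bound with one application of Jensen's inequality. The idea is that a certain product of two likelihood ratios has unit mean, so its logarithm has nonpositive mean. Apart from that inequality, the proof needs only the Gaussian density and the definition of mutual information. It uses no theorem of information theory and no high-power expansion, and it holds at every power. Changing one of the two factors gives the bound directly for codes of any length.
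\end{abstract}

\section{Introduction}

If all the base stations of a cellular system pool their observations, no transmitter is an interferer any longer. One might then expect the spectral efficiency to keep growing with the transmit power. The main result of Lozano, Heath and Andrews \cite[Prop.~1]{LHA} says otherwise. When the fading is unknown and the users outnumber the symbols in a coherence block, full-rank signaling meets a ceiling set by the signal distribution and the average channel gains.

The formula for this ceiling involves neither the power nor the noise. Its derivation, in contrast, carries both until the last step, where two diverging terms cancel. Can the formula be read directly off the channel law? This paper shows that it can.

\subsection{Background and Existing Proofs}
\label{background}

With $\Xm$, $\Hm$ and $\Ym$ denoting the input, fading and output matrices, the proof in \cite[App.~A]{LHA} has five steps.
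\begin{itemize}
\item The chain rule gives $I(\Xm;\Ym)=I(\Hm\Xm;\Ym)-I(\Ym;\Hm|\Xm)$.
\item The first term is bounded through the extremal property of Gaussian signals.
\item The second is split over the receivers by means of differential entropies, and each part is evaluated as the mutual information of a vector Gaussian channel.
\item Monotonicity of the mutual information in the power reduces the claim to a limit.
\item Both terms are expanded at high power, the second inside an expectation, and their leading orders cancel.
\end{itemize}
We know of no simpler published proof. The recent work of Villacr\'es, Koch and Vazquez-Vilar \cite{VKV} restates the bound for unit coherence, refers to \cite{LHA} for the proof, and derives a variant by the same steps.

For point-to-point noncoherent channels, saturation under a fixed input distribution was established earlier \cite{LS,LM,CHKM}. A familiar device in that literature is to discard the noise, and we borrow it. Its usual form, $I(\Xm;\Ym)\leq \mathfrak{h}(\Hm\Xm)-\mathfrak{h}(\Hm\Xm|\Xm)$ with $\mathfrak{h}$ the differential entropy, would already remove the limit from the above proof. It would still rest on the data-processing inequality, the maximum-entropy theorem and the Gaussian entropy formula.

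Our other device, comparison with an auxiliary distribution that does not depend on the input, is also classical. It underlies the duality bounds of Lapidoth and Moser \cite{LM}, which Durisi and B\"olcskei used to simplify other noncoherent results \cite{DB}, as well as the meta-converse of \cite{PPV}. Applying Jensen's inequality after a change of measure is the elementary half of the Donsker--Varadhan formula \cite{DV}. What this paper adds is a way of combining these devices that leaves no intermediate result to invoke: the measure is changed \emph{before} the noise, while the information is measured \emph{after} it.

\subsection{Summary of Contributions}

The model is given in Section \ref{model} and the results in Section \ref{results}. The main points are the following.
\begin{enumerate}
\item The bound of \cite{LHA} is proved, with the same constant, from one identity and one inequality (Proposition \ref{main}). The complete proof is Appendix \ref{proofmain}, and none of the five steps above occurs in it.
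\item The proof works at every power and allows the users' signals to be dependent.
\item The same argument bounds the rate of a code in terms of its error probability (Proposition \ref{codes}), without Fano's inequality or a single-letterization step.
\end{enumerate}

\section{System Model}
\label{model}

We adopt the uplink of \cite[Sec.~IV]{LHA}, with $K$ single-antenna users and $N$ single-antenna receivers whose observations are decoded jointly.

\subsection{Large-Scale Modeling}

User $k$ contributes a fraction $g_{nk}\geq 0$ of the average signal power at receiver $n$, so that
\begin{equation}
\Gm_n=\diag\{g_{n1},\ldots,g_{nK}\}, \qquad \Tr\,\Gm_n=1 .
\label{profile}
\end{equation}
The transmit power $P$ enters through $\Dm=\diag\{\sqrt{\SNR_1},\ldots,\sqrt{\SNR_N}\}$, where each signal-to-noise ratio $\SNR_n$ is proportional to $P$.

\subsection{Small-Scale Modeling}

The fading is constant over blocks of $L$ symbols and independent across blocks. Neither side knows its realization. Within a block,
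\begin{equation}
\Ym=\Dm\Wm+\Zm, \qquad \Wm=\Hm\Xm ,
\label{channel}
\end{equation}
where $\Xm$ is $K\times L$, $\Hm$ is $N\times K$ with independent entries $\Hm_{nk}\sim\CN(0,g_{nk})$, and $\Zm$ is $N\times L$ with IID (independent identically distributed) $\CN(0,1)$ entries. These three matrices are independent.

In \cite{LHA}, the input has independent rows and zero-mean unit-variance entries. We require only that
\begin{equation}
\sum_{\ell=1}^L \E\left[|\Xm_{k\ell}|^2\right]\leq L \qquad k=1,\ldots,K .
\label{power}
\end{equation}
Given $\Xm$, the rows $\wv_1,\ldots,\wv_N$ of $\Wm$ are independent circularly symmetric Gaussian vectors with covariances
\begin{equation}
\Am_n=\E\left[\wv_n^\dagger\wv_n \,|\, \Xm\right]=\Xm^\dagger\Gm_n\Xm .
\label{cov}
\end{equation}
By (\ref{profile}) and (\ref{power}),
\begin{equation}
\E\left[\|\wv_n\|^2\right]=\E\left[\Tr\,\Am_n\right]\leq L .
\label{energy}
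\end{equation}

\subsection{Spectral Efficiency}

Let $f(y|x)$ be the density of $\Ym$ given $\Xm=x$, and let $f(y)=\E[f(y|\Xm)]$. Because of the noise, both are positive and bounded. By definition,
\begin{equation}
I(\Xm;\Ym)=\E\left[\log_2\Lambda(\Xm,\Ym)\right], \qquad \Lambda(x,y)=\frac{f(y|x)}{f(y)} .
\label{MI}
\end{equation}
As in \cite{LHA}, the spectral efficiency (bits/s/Hz/user) of the input $\Xm$ is $C=I(\Xm;\Ym)/(KL)$, and $C_\infty$ is its limit for $P\to\infty$.

\section{Noncoherent Detection}
\label{results}

The determinants in the bound of \cite{LHA} are the normalizing constants of the Gaussian density of $\Wm$ given $\Xm$. To isolate them, divide the white Gaussian density by that density and call the ratio $R$. The quadratic terms of $\ln R$ cancel on average when (\ref{power}) holds with equality, and only the log-determinants remain.

Weighting by $R$, moreover, replaces $\Wm$ with white noise. The output is then independent of the input, and for an independent pair $\Lambda$ averages to one. Hence $\E[R\Lambda]=1$, and taking the logarithm inside the expectation gives the result.

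\begin{proposition}
\label{main}
For every input satisfying (\ref{power}) and every $P$, we have $C\leq\CUB$, where
\begin{equation}
\CUB=-\frac{1}{KL}\sum_{n=1}^N\E\left[\log_2\det\left(\Xm^\dagger\Gm_n\Xm\right)\right] .
\label{bound}
\end{equation}
In particular, if $K>L$ and $\Xm$ is full rank, then $C_\infty\leq\CUB$, which is \cite[Prop.~1]{LHA}.

{\bf Proof:} See Appendix \ref{proofmain}.
\end{proposition}

Since $\ln\det\Am_n\leq\Tr\,\Am_n$, it follows from (\ref{energy}) that each expectation in (\ref{bound}) is finite or $-\infty$. Thus $\CUB$ is always defined, possibly as $+\infty$. This is why the inequality needs no condition on the rank or on $K$: those conditions bear only on whether the bound is finite. For Gaussian signaling, finiteness is easily checked.

\begin{example}
\label{gauss}
Let $K\geq L$ and let the entries of $\Xm$ be IID $\CN(0,1)$. Denote by $\bar g_n$ the geometric mean of the $L$ largest gains at receiver $n$. Then
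\begin{equation}
\CUB\leq\frac{1}{K}\sum_{n=1}^N\log_2\frac{e}{L\,\bar g_n} .
\label{explicit}
\end{equation}
The ceiling is therefore finite if every receiver hears at least $L$ users. It stays bounded as the system grows if $N/K$ is bounded and the $\bar g_n$ are bounded away from zero. The computation is in Appendix \ref{proofexample}.
\end{example}

The only property of $\Lambda$ behind $\E[R\Lambda]=1$ is its average over the input for a fixed output. We can therefore replace it with a reward for correct decoding, which yields the bound for reliable communication with no reference to mutual information.

\begin{proposition}
\label{codes}
Consider a code that spans $J$ blocks, conveys one of $M$ equiprobable message tuples of the $K$ users, and is decoded with average error probability $\epsilon$. Let $\Xm$ be a uniformly chosen block of a uniformly chosen codeword, and suppose that it satisfies (\ref{power}). Then, for every $P$,
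\begin{equation}
(1-\epsilon)\,\frac{\log_2 M}{JKL}\leq\CUB+\frac{1}{JKL} .
\label{codebound}
\end{equation}

{\bf Proof:} See Appendix \ref{proofcodes}.
\end{proposition}

\section{Concluding Discussion}

\subsection{The Source of the Ceiling}

The proof uses two facts about the faded signal $\Wm$. Its energy is limited, by (\ref{energy}). And, even for a known input, it is spread over a volume proportional to $\prod_n\det\Am_n$. Both facts are settled before the gain $\Dm$ and the noise $\Zm$ act, which explains their absence from (\ref{bound}). Indeed, the proof of Proposition \ref{codes} applies verbatim to any noise that is independent of the message and the fading.

As in \cite{LHA}, the ceiling pertains to a given signal distribution. It is not a finite bound on the capacity over all inputs, because it is infinite whenever some $\Am_n$ is singular with positive probability. Intermittent user activity, studied in \cite{VKV}, is one such case.

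\subsection{Future Directions}

The identity $\E[R\Lambda]=1$ survives if the white Gaussian density is replaced with any other positive density. Since all receivers observe the same $\Xm$, the rows of $\Wm$ are in general dependent, and a density that reflects this could lower the ceiling. It would be useful to find one for which $\E[\ln R]$ can still be computed.

\appendix

\subsection{Proof of Proposition \ref{main}}
\label{proofmain}

We may assume that $\CUB<\infty$. Then each $\ln\det\Am_n$ is integrable, and each $\Am_n$ is almost surely invertible. Let $p(\cdot|\Xm)$ be the Gaussian density of $\Wm$ given $\Xm$, let $q$ be the density of an $N\times L$ matrix with IID $\CN(0,1)$ entries, and put $R=q(\Wm)/p(\Wm|\Xm)$. Then
\begin{equation}
\ln R=\sum_{n=1}^N\left(\ln\det\Am_n+\wv_n\Am_n^{-1}\wv_n^\dagger-\|\wv_n\|^2\right).
\label{ratio}
\end{equation}
The second term in the parentheses has mean $L$ by (\ref{cov}), and $\|\wv_n\|^2$ has mean at most $L$ by (\ref{energy}). Hence $\E[\log_2 R]$ is finite and at least $-KL\,\CUB$.

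Next, integrate over $\Wm$ with $\Xm$ and $\Zm$ fixed. The density $p$ cancels, leaving
\begin{equation}
\E\left[R\,\Lambda(\Xm,\Ym)\right]=\int q(w)\,\E\left[\Lambda(\Xm,\Dm w+\Zm)\right]dw=1 ,
\label{identity}
\end{equation}
because $\Xm$ is independent of $\Zm$ and $\E[\Lambda(\Xm,y)]=f(y)/f(y)=1$ for every $y$. By Jensen's inequality,
\begin{equation}
0\geq\E\left[\log_2\big(R\,\Lambda(\Xm,\Ym)\big)\right]=\E[\log_2R]+I(\Xm;\Ym)\geq KL\left(C-\CUB\right),
\end{equation}
as claimed. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{codes}}
\label{proofcodes}

Assume again that $\CUB<\infty$, so that the matrices $\Am_n$ are invertible for every block of every codeword. Let $m$ be the random message, and let $\Wm$, $\Zm$ and $\Ym$ now collect all $J$ blocks. Let $q$ be the white Gaussian density of that size, and put $R=q(\Wm)/p(\Wm|m)$. The blocks of $\Wm$ are independent given $m$, so $\ln R$ is the sum of $J$ expressions of the form (\ref{ratio}). Its mean is $J$ times that of a uniformly chosen block, whence $\E[\log_2R]\geq-JKL\,\CUB$.

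Redefine $\Lambda(m,y)$ to be $M$ if the decoder maps $y$ to $m$, and $1$ otherwise. For each fixed $y$, its average over $m$ is at most $(2M-1)/M<2$. The computation in (\ref{identity}) then gives $\E[R\,\Lambda(m,\Ym)]\leq2$. By Jensen's inequality,
\begin{equation}
1\geq\E[\log_2R]+\E[\log_2\Lambda(m,\Ym)]\geq-JKL\,\CUB+(1-\epsilon)\log_2M ,
\end{equation}
which is (\ref{codebound}). \hfill$\blacksquare$

\subsection{Details of Example \ref{gauss}}
\label{proofexample}

Let $\Xm_n$ be the $L\times L$ matrix formed by the rows of $\Xm$ with the $L$ largest gains at receiver $n$. The remaining rows add a positive semidefinite term to $\Am_n$, so
\begin{equation}
\det\Am_n\geq\bar g_n^L\,|\det\Xm_n|^2 .
\end{equation}
Gram--Schmidt orthogonalization expresses $|\det\Xm_n|^2$ as a product of unit-scale Gamma variables with shapes $1,\ldots,L$. With $\psi=\Gamma'/\Gamma$, it follows that
\begin{equation}
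\E\left[\ln|\det\Xm_n|^2\right]=\sum_{j=1}^L\psi(j)=L\,\psi(L+1)-L\geq L\ln\frac{L}{e} .
\end{equation}
The second equality follows by induction from $\psi(j+1)=\psi(j)+1/j$. The inequality holds because $\psi$ is increasing and its integral over $[L,L+1]$ is $\ln L$. Substituting into (\ref{bound}) gives (\ref{explicit}).

\end{document}
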